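\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Photo-acoustic tomography with a single rotating light source:\\ global Lipschitz stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In rotating photo-acoustic tomography the light source turns together with a small ultrasound detector, so that each illumination is heard from only one part of the boundary. Bal and Kirkeby proved that such data determine smooth diffusion and absorption coefficients with Lipschitz stability. They require that the coefficients be unknown only in a small ball, and that $2d$ illuminations, constructed from the coefficients, be used at every position of the detector.

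We remove these restrictions. For Lipschitz coefficients that are unknown on an arbitrarily large compact subset of the domain, we give a pointwise condition on the experiments that is necessary and sufficient for the Lipschitz estimate. We verify it for one explicit illumination, for instance that of a point source, which rotates with an arbitrarily small detector through finitely many positions. The estimate is then global, and uniform on bounded sets of coefficients. When the detector positions are prescribed and the illuminations may be adapted to a smooth medium, $d+1$ illuminations per position suffice in dimensions $d=2,3$.
\end{abstract}

\section{Introduction}

Photo-acoustic tomography (PAT) images the optical properties of tissue by means of sound. A pulse of light is partly absorbed, the heated tissue expands, and the resulting pressure wave is recorded outside the object. In the diffusive regime, the light intensity $u$ in the object $\Omega\subset\R^d$, $d\ge2$, solves
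\begin{equation}\label{diffusion}
 -\nabla\cdot D\nabla u+\sigma u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
where $g$ is the illumination and $D$ and $\sigma$ are the unknown diffusion and absorption coefficients. We take the Gr\"uneisen coefficient equal to one. The initial pressure is then $H=\sigma u$, extended by zero, and the pressure solves
\begin{equation}\label{wave}
 (\partial_t^2-c^2(x)\Delta)v=0\quad\text{in }(0,\infty)\times\R^d,\qquad v|_{t=0}=H,\qquad \partial_tv|_{t=0}=0,
\end{equation}
with a known sound speed $c$.

If $v$ is recorded on a closed surface around $\Omega$, the inversion splits in two. One first recovers $H$ \cite{SU}, and then $(D,\sigma)$ from several functions $H$ \cite{BU10,BR}. For the second step, H\"older estimates hold with two illuminations that do not depend on the coefficients \cite{ADFV,BCT}. Lipschitz estimates rely on a non-degeneracy of the solutions of \eqref{diffusion} and their gradients \cite{KS}. Such non-degeneracy has been obtained from complex geometrical optics (CGO) solutions \cite{BU10}, from Runge approximation \cite{BU13,AC22}, and from random boundary values \cite{A22}.

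In a rotating device the source and a small detector move together; see \cite{FZG} for numerical reconstructions. No single $H$ can then be recovered stably, and the two steps have to be analyzed jointly. Bal and Moradifam \cite{BM} did so for $D=1$, and proved a Lipschitz estimate for $\sigma$ under a smallness condition. Bal and Kirkeby \cite[Theorem 1]{BK} proved one for the pair $(D,\sigma)$; to our knowledge theirs is the strongest result available in this setting. They compare two smooth pairs that differ only in a sufficiently small ball, using $2d$ CGO illuminations at each position. They identify the smallness and the smoothness as the two hypotheses one would like to dispense with.

This paper improves their theorem in four ways.
\begin{enumerate}
\item The coefficients may differ on any compact subset of $\Omega$, by any amount, and they need only be Lipschitz.
\item The condition on the experiments is necessary as well as sufficient (Theorem \ref{thm:main}).
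\item For prescribed detector positions, $d+1$ illuminations replace $2d$ when $d=2,3$ (Theorem \ref{thm:fixed}).
\item If the positions may be chosen, a \emph{single} explicit illumination, independent of the coefficients, is enough (Theorem \ref{thm:single}). This is the situation of a device with one source fixed to its frame.
\end{enumerate}

Two observations are behind these results. First, a detector that sees one singularity at a point $x$ also determines $H$ near $x$, although unstably. This turns ellipticity into injectivity, with no smallness. Second, the two illuminations needed to separate $D$ from $\sigma$ at a given covector can come from different positions of the device, so that rotation itself supplies the diversity of illuminations.

The acoustic tools are all due to Stefanov and Uhlmann \cite{SU}. Their combination with the classical compactness--uniqueness argument appears in \cite{BM} for known $D$. The linear equation for the differences is that of \cite{BK}, and its symbol goes back to \cite{KS}. Our injectivity proof is a weak, linear form of the eliminations in \cite{BR,BU13}. Further sources are credited where they are used.

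Section \ref{sec:main} describes the setting and states the results, Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:conclusion} discusses what remains open.

\section{Background and main results}\label{sec:main}

\subsection{Sound propagation}

Let $\Omega$ be a smooth, bounded, connected open set. The detectors lie on the boundary of a smooth, bounded, strictly convex domain $\Omega_M\supset\overline\Omega$. The speed $c$ is smooth, positive, non-trapping, and equal to $1$ outside $\Omega_M$. This is the framework of \cite{SU}, on which \cite{BM,BK} also rely. Put $\Sigma=(0,\infty)\times\partial\Omega_M$ and $\Lambda f=v|_\Sigma$, where $v$ solves \eqref{wave} with initial pressure $f$. Functions on $\Omega$ are extended by zero.

Let $\dist$ be the distance of the metric $c^{-2}\mathrm{d}x^2$, and let $\gamma_{x,\xi}$ be its unit speed geodesic through $x\in\Omega_M$ in the direction $\xi\in S^{d-1}$. The ray $t\mapsto\gamma_{x,\xi}(\pm t)$ leaves $\Omega_M$ transversally at a time $\tau_\pm(x,\xi)$ and does not return. The maps
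\[
 E_\pm(x,\xi)=\big(\tau_\pm(x,\xi),\gamma_{x,\xi}(\pm\tau_\pm(x,\xi))\big)\in\Sigma
\]
are smooth, and $E_\pm(x,-\xi)=E_\mp(x,\xi)$. We extend them to $\xi\ne0$ with homogeneity of degree zero.

\begin{proposition}[Stefanov--Uhlmann]\label{prop:SU}
Let $\chi\in C_0^\infty(\Sigma)$, and let $\Lambda$ act on functions supported in $\overline\Omega$.
\begin{enumerate}
\item[(a)] $\Lambda$ is a sum of two Fourier integral operators of order zero, associated with canonical graphs that send $(x,\xi)$ to covectors over $E_\pm(x,\xi)$. In particular, $\chi\Lambda$ is bounded from $L^2(\Omega)$ to $L^2(\Sigma)$ and from $H^1_0(\Omega)$ to $H^1(\Sigma)$. Also, $\chi\Lambda B$ is smoothing if $B$ is a pseudo-differential operator with compactly supported kernel in $\Omega\times\Omega$ and both maps $E_\pm$ send its microsupport outside $\supp\chi$.
\item[(b)] The time-reversal operator $A$ satisfies $\|A\chi\Lambda f\|_{H^1(\Omega_M)}\le C\|\chi\Lambda f\|_{H^1(\Sigma)}$, and $A\chi\Lambda$ is a classical pseudo-differential operator of order zero near $\overline\Omega$, with principal symbol
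\[
 \tilde\chi=\tfrac12(\chi\circ E_++\chi\circ E_-).
\]
\item[(c)] If $\Gamma\subset\partial\Omega_M$ is open, $f\in H^1_0(\Omega)$ and $\Lambda f=0$ on $(0,T)\times\Gamma$, then $f=0$ on the open set $\{x:\dist(x,\Gamma)<T\}$.
\end{enumerate}
\end{proposition}

These are Proposition 3, Theorem 3 and Proposition 2 of \cite{SU}, respectively. The bound on $A$ comes from \cite{LLT}.

\subsection{Detector model}

Fix $0<t_1<\dist(\Omega,\partial\Omega_M)$, a final time $T>t_1$, and $0\le\psi\in C_0^\infty(\R)$ with $\{\psi>0\}=(t_1,T)$. No signal reaches $\partial\Omega_M$ before the time $t_1$. A \emph{detector} is a cutoff
\[
 \chi(t,y)=\psi(t)\varphi(y),\qquad 0\le\varphi\in C^\infty(\partial\Omega_M),\qquad \Gamma=\{\varphi>0\}\neq\emptyset .
\]
The time cutoff of \cite{BK} equals one up to $t=T$. Ours discards some of the data, so the estimates below also hold with theirs.

The detector \emph{sees} $(x,\xi)\in\overline\Omega\times S^{d-1}$ if $\tilde\chi(x,\xi)>0$, that is, if one of the two rays from $(x,\xi)$ reaches $\Gamma$ before time $T$. This is an open condition, and it implies $\dist(x,\Gamma)<T$. Proposition \ref{prop:SU}(c) therefore gives, for $f\in H_0^1(\Omega)$,
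\begin{equation}\label{local}
 \chi\Lambda f=0\ \text{ and }\ \chi\text{ sees }(x,\xi)\text{ for some }\xi\quad\Longrightarrow\quad f=0\text{ near }x .
\end{equation}

\subsection{Light propagation and boundary conditions}

As in \cite{BK}, the coefficients are known near $\partial\Omega$. Fix a compact set $K\subset\Omega$ that is the closure of its interior. Fix also a Lipschitz background $(D_0,\sigma_0)$ on $\overline\Omega$, with $D_0>0$ on $\overline\Omega$ and $\sigma_0>0$ in $\Omega$. Let $\cP$ be the set of Lipschitz pairs $p=(D,\sigma)$ that are positive on $K$ and equal to the background outside $K$. It is the increasing union of the sets
\[
 \cP_\lambda=\big\{p\in\cP:\ \|D\|_{W^{1,\infty}(\Omega)}\le\lambda,\ \|\sigma\|_{W^{1,\infty}(\Omega)}\le\lambda,\ D,\sigma\ge\lambda^{-1}\text{ on }K\big\}.
\]
We give $\cP_\lambda$ the topology of uniform convergence, in which it is compact. Write $L=-\nabla\cdot D\nabla+\sigma$. Bars denote the objects attached to a second pair $\bar p=(\bar D,\bar\sigma)$.

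We use the following standard facts \cite[Chapters 8 and 9]{GT}. For $p\in\cP_\lambda$ and $1<q<\infty$, the solution of \eqref{diffusion} obeys
\begin{equation}\label{W2q}
 \|u\|_{W^{2,q}(\Omega)}\le C_{\lambda,q}\|g\|_{C^2(\partial\Omega)} .
\end{equation}
Thus $u\in C^{1,\alpha}(\overline\Omega)$ for all $\alpha<1$. By compactness and uniqueness, $(p,g)\mapsto u$ is continuous from $\cP_\lambda\times C^2(\partial\Omega)$ to $C^1(\overline\Omega)$. The operator $L$ maps $H^2(\Omega)\cap H^1_0(\Omega)$ onto $L^2(\Omega)$. Finally, if $Lu=0$ in an open set $U$, then the $C^1$ norm of $u$ on a compact subset of $U$ is controlled by $\|u\|_{L^2(U)}$. We abbreviate
\[
 [u](x)=(u(x),\nabla u(x))\in\R^{d+1}.
\]

An \emph{experiment} is a pair $(g_j,\chi_j)$ of a real illumination $g_j\in C^\infty(\partial\Omega)$ and a detector $\chi_j$. Its outcome is
\[
 V_j=\chi_j\Lambda H_j,\qquad H_j=\sigma u_j,
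\]
where $u_j$ solves \eqref{diffusion} with $g=g_j$. We consider finitely many experiments $j=1,\dots,J$. Detectors may be repeated, so $M$ positions with $N$ illuminations each correspond to $J=MN$.

\subsection{Main results}

Let $I(x,\xi)$ be the set of $j$ such that $\chi_j$ sees $(x,\xi)$. We say that the experiments are \emph{elliptic at} $\bar p$ if
\begin{equation}\label{E}
 \text{for all }(x,\xi)\in K\times S^{d-1}\text{ there are }j,k\in I(x,\xi)\text{ with }\ \xi\cdot(\bar u_j\nabla\bar u_k-\bar u_k\nabla\bar u_j)(x)\ne0. \tag{E}
\end{equation}
Equivalently, the vectors $(\bar u_j(x),\xi\cdot\nabla\bar u_j(x))$, $j\in I(x,\xi)$, span $\R^2$. In particular, \eqref{E} holds if the vectors $[\bar u_j](x)$, $j\in I(x,\xi)$, always span $\R^{d+1}$. The condition verified in \cite{BK} is the special case of \eqref{E} in which $j$ and $k$ share the same detector.

\begin{theorem}\label{thm:main}
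For any finite family of experiments and any $\bar p\in\cP$, the following are equivalent.
\begin{enumerate}
\item[(i)] The experiments are elliptic at $\bar p$.
\item[(ii)] For every $\lambda$ there is $C$ such that, for all $p\in\cP_\lambda$,
\begin{equation}\label{stab}
 \|D-\bar D\|_{L^2(\Omega)}+\|\sigma-\bar\sigma\|_{H^1(\Omega)}\le C\sum_{j=1}^J\|V_j-\bar V_j\|_{H^1(\Sigma)} .
\end{equation}
\end{enumerate}
If the experiments are elliptic at every point of a closed set $\mathcal C\subset\cP_\lambda$, then one constant $C$ serves for all $\bar p\in\mathcal C$ and $p\in\cP_\lambda$.
\end{theorem}

In particular, under \eqref{E} the data single out $\bar p$ in all of $\cP$. The reverse of inequality \eqref{stab} always holds on $\cP_\lambda$ (Section \ref{sec:linear}), so the two sides are equivalent.

The next theorem is the direct counterpart of \cite[Theorem 1]{BK}. To compare the two, take $\bar p$ as the background and let $K$ contain the support of $p-\bar p$.

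\begin{theorem}\label{thm:fixed}
Let $\bar p\in\cP$, and assume that $d=2$, or that $d=3$ and $\bar p$ is smooth on $\overline\Omega$. Let $M$ detectors be given such that every point of $K\times S^{d-1}$ is seen by one of them. There is a nonempty set $\mathcal U\subset C^\infty(\partial\Omega)^{d+1}$, open for the supremum norm, with the following property. If each detector is used with $d+1$ illuminations that form an element of $\mathcal U$, then statement (ii) of Theorem \ref{thm:main} holds. For $M=1$, statement (ii) fails for every choice of $d$ or fewer illuminations.
\end{theorem}

We now turn to a device with one source. Let $\Omega_M$ be the ball of radius $r_M$ centered at the origin. Fix one detector $\chi$, whose aperture $\Gamma$ may be arbitrarily small, and one illumination pattern $G$. The position $R\in SO(d)$ of the frame defines the experiment
\begin{equation}\label{rot}
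 g_R(x)=G(R^{-1}x),\quad x\in\partial\Omega,\qquad\qquad \chi_R(t,y)=\chi(t,R^{-1}y).
\end{equation}
We assume that
\begin{equation}\label{time}
 \min\{\tau_+(x,\xi),\tau_-(x,\xi)\}<T\qquad\text{for all }(x,\xi)\in K\times S^{d-1},
\end{equation}
which is necessary for \eqref{E}. We consider two kinds of sources.
\begin{enumerate}
\item[(S1)] \emph{A point source.} The set $\R^d\setminus\overline\Omega$ is connected and $G(x)=\Phi(x-y_0)$. Here $|y_0|\ge r_M$, and $\Phi$ is the decaying fundamental solution of $-\Delta+k_0^2$ for some $k_0>0$. For $d=3$, $\Phi(x)=e^{-k_0|x|}/(4\pi|x|)$.
\item[(S2)] \emph{A beam.} The set $\Omega$ is a ball centered at the origin, the background is real analytic (for instance constant) near $\partial\Omega$, and $G\in C^\infty(\partial\Omega)$ has a nonzero component in the spherical harmonics of every degree.
\end{enumerate}
In (S2), $G$ can be nonnegative and supported in an arbitrarily small cap. Indeed, among the smooth nonnegative functions supported in a closed cap, the condition on each degree is open and dense, and Baire's theorem applies.

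\begin{theorem}\label{thm:single}
Assume \eqref{time}, and consider the $M$ experiments \eqref{rot} given by $R_1,\dots,R_M\in SO(d)$.
\begin{enumerate}
\item[(a)] Assume (S1) or (S2). For every $\lambda$ there is $\varepsilon>0$ such that, whenever $\{R_1,\dots,R_M\}$ is $\varepsilon$-dense in $SO(d)$, estimate \eqref{stab} holds for all $p,\bar p\in\cP_\lambda$, with $C$ independent of $p$ and $\bar p$.
\item[(b)] Assume (S1) or (S2), and fix $\bar p\in\cP$ and $M$. For almost every $(R_1,\dots,R_M)$ such that each point of $K\times S^{d-1}$ is seen by at least $2d+1$ of the detectors, statement (ii) of Theorem \ref{thm:main} holds.
\item[(c)] Let $d=2$, let $\Omega$ be convex, and let $G(x)=r_M+x_1$. If the $R_i$ are distinct and each point of $K\times S^1$ is seen by at least three of the detectors, then for every $\lambda$ estimate \eqref{stab} holds for all $p,\bar p\in\cP_\lambda$, with $C$ independent of $p$ and $\bar p$.
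\end{enumerate}
\end{theorem}

Suppose that $M_0$ positions suffice to see all of $K\times S^{d-1}$. The covering condition in (b) then defines a nonempty open set as soon as $M\ge(2d+1)M_0$. So the number of experiments in (b) depends only on the acoustic geometry.

\section{Analysis of the measurement operator}\label{sec:proofs}

\subsection{A linear equation for $\delta H_j$}\label{sec:linear}

Let $X$ be the space of pairs $(a,b)\in L^2(\Omega)\times H^1(\Omega)$ that vanish almost everywhere outside $K$, with norm $\|a\|_{L^2}+\|b\|_{H^1}$. Given $p,\bar p\in\cP$ and $(a,b)\in X$, let $w_j\in H^1_0(\Omega)$ solve
\begin{equation}\label{lin}
 Lw_j=\nabla\cdot(a\nabla\bar u_j)-b\bar u_j,\qquad\text{and set}\qquad h_j=\cH_j^{p,\bar p}(a,b):=\sigma w_j+b\bar u_j .
\end{equation}
The equation for $w_j$ can also be written as
\begin{equation}\label{div}
 \nabla\cdot(D\nabla w_j+a\nabla\bar u_j)=h_j .
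\end{equation}
If $(a,b)=p-\bar p$, then $w_j=u_j-\bar u_j$ and $h_j=\delta H_j:=H_j-\bar H_j$. Hence we have the exact identity
\begin{equation}\label{secant}
 V_j-\bar V_j=\chi_j\Lambda\cH_j^{p,\bar p}(p-\bar p).
\end{equation}
By the energy estimate and \eqref{W2q}, the maps $(a,b)\mapsto w_j$ and $(a,b)\mapsto h_j$ are bounded from $X$ to $H^1_0(\Omega)$, uniformly for $p,\bar p\in\cP_\lambda$. Together with Proposition \ref{prop:SU}(a), this gives the reverse of \eqref{stab}.

These maps are also weakly continuous in the following sense. Let $p_n\to p$ and $\bar p_n\to\bar p$ in $\cP_\lambda$, and let $(a_n,b_n)\wto(a,b)$ in $X$. Then, with the obvious notation,
\begin{equation}\label{weak}
 w_{j,n}\wto w_j\quad\text{and}\quad h_{j,n}\wto h_j\qquad\text{in }H^1_0(\Omega).
\end{equation}
Indeed, both sequences are bounded, and $\bar u_{j,n}\to\bar u_j$ in $C^1(\overline\Omega)$. Every weak limit point therefore satisfies \eqref{lin}, whose solution is unique.

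\subsection{Time-reversal}

The pseudo-differential calculus is applied to the wave equation only. This is why the optical coefficients need not be smooth.

\begin{lemma}\label{lem:acoustic}
Let $\phi\in C_0^\infty(\Omega)$, and let $\theta\in C^\infty(\R^d)$ be homogeneous of degree zero for $|\xi|\ge1$. Suppose that the detector $\chi$ sees every point of $\supp\phi\times(\supp\theta\cap S^{d-1})$. If $f_n\wto0$ in $H^1_0(\Omega)$ and $\chi\Lambda f_n\to0$ in $H^1(\Sigma)$, then $\theta(-\ii\nabla)(\phi f_n)\to0$ in $H^1(\R^d)$.
\end{lemma}

\begin{proof}
Take $\phi_1\in C_0^\infty(\Omega)$ equal to one near $\supp\phi$. Let $B$ be an operator of order zero whose symbol is $\phi(x)\theta(\xi)/\tilde\chi(x,\xi)$ for large $|\xi|$. By Proposition \ref{prop:SU}(b), the difference $\theta(-\ii\nabla)\phi-B\phi_1A\chi\Lambda$ has order $-1$. Thus
\[
 \|\theta(-\ii\nabla)(\phi f_n)\|_{H^1}\le C\|\chi\Lambda f_n\|_{H^1(\Sigma)}+C\|f_n\|_{L^2},
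\]
and $f_n\to0$ in $L^2$ by Rellich's theorem.
\end{proof}

\subsection{Injectivity}

The following lemma replaces the smallness assumption of \cite{BK}. The pair $p$ in it is arbitrary.

\begin{lemma}\label{lem:inj}
Let $p,\bar p\in\cP$, and assume \eqref{E} at $\bar p$. If $(a,b)\in X$ and $\chi_j\Lambda\cH_j^{p,\bar p}(a,b)=0$ for all $j$, then $a=b=0$.
\end{lemma}

\begin{proof}
Fix $x_0\in K$ and let $I_0=\bigcup_\xi I(x_0,\xi)$. We first note that
\begin{equation}\label{span}
 \text{the vectors }[\bar u_j](x_0),\ j\in I_0,\text{ span }\R^{d+1}.
\end{equation}
To see this, write a vector orthogonal to all of them as $(s_0,s_1\xi)$ with $|\xi|=1$. Then $(s_0,s_1)$ is orthogonal to $(\bar u_j,\xi\cdot\nabla\bar u_j)(x_0)$ for all $j\in I(x_0,\xi)$, so it vanishes by \eqref{E}.

By \eqref{local}, $h_j=0$ near $x_0$ for all $j\in I_0$. After relabeling, there is thus a ball $U\Subset\Omega$ centered at $x_0$ such that $h_1=\dots=h_{d+1}=0$ in $U$, and $[\bar u_1],\dots,[\bar u_{d+1}]$ is a basis at each point of $\overline U$. Define
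\[
 z=b/\sigma\in H^1(\Omega),\qquad m=(Dz-a)/\bar D\in L^2(\Omega).
\]
Both functions vanish outside $K$. For $j\le d+1$ we have $w_j=-z\bar u_j$ in $U$, and \eqref{div} becomes
\begin{equation}\label{mz}
 \nabla\cdot\big(m\bar D\nabla\bar u_j+\bar u_jD\nabla z\big)=0\quad\text{in }U.
\end{equation}

Let $\phi\in C_0^\infty(U)$ and $F\in C_0^\infty(U;\R^d)$, and define $\zeta_1,\dots,\zeta_{d+1}$ by
\[
 \sum_j\zeta_j\bar u_j=\phi,\qquad\sum_j\zeta_j\nabla\bar u_j=F .
\]
By \eqref{W2q}, the matrix of this system has entries in $W^{1,q}(U)$ with $q>d$, and hence so does its inverse. So the $\zeta_j$ belong to $H^1(U)$ and have compact support. Differentiating the two relations and using $\bar L\bar u_j=0$, we find
\[
 \sum_j\bar u_j\nabla\zeta_j=\nabla\phi-F,\qquad\sum_j\bar D\nabla\bar u_j\cdot\nabla\zeta_j=\nabla\cdot(\bar DF)-\bar\sigma\phi .
\]
Test \eqref{mz} with $\zeta_j$ and sum over $j$. The result is
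\begin{equation}\label{identity}
 \int_\Omega m\big(\nabla\cdot(\bar DF)-\bar\sigma\phi\big)+D\nabla z\cdot(\nabla\phi-F)\dd x=0 .
\end{equation}
This identity is linear in $(\phi,F)$, and it is trivial for test functions supported outside $K$. By a partition of unity, it holds for all $\phi\in C_0^\infty(\Omega)$ and $F\in C_0^\infty(\Omega;\R^d)$.

The choice $F=\nabla\phi$ gives $\int m\,\bar L\phi\dd x=0$. Since $m$ is supported in $K$, this extends to all $\phi\in H^2(\Omega)$. Solving $\bar L\phi=m$, we get $m=0$. Now \eqref{identity} with $\phi=0$ gives $\nabla z=0$. As $z$ vanishes outside $K$, we conclude that $z=0$. Hence $b=0$ and $a=0$.
\end{proof}

\subsection{Analysis of the system at high frequencies}

We show by freezing the coefficients that \eqref{E} is exactly the condition that rules out invisible oscillations.

\begin{lemma}\label{lem:compact}
Let $p_n\to p$ and $\bar p_n\to\bar p$ in $\cP_\lambda$, and assume \eqref{E} at $\bar p$. Let $(a_n,b_n)\wto0$ in $X$, and put $h_{j,n}=\cH_j^{p_n,\bar p_n}(a_n,b_n)$. If $\chi_j\Lambda h_{j,n}\to0$ in $H^1(\Sigma)$ for all $j$, then $(a_n,b_n)\to0$ in $X$.
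\end{lemma}

\begin{proof}
By \eqref{weak}, $w_{j,n}$ and $h_{j,n}$ tend to zero weakly in $H^1_0(\Omega)$. They, and also $b_n$, therefore tend to zero in $L^2$.

Fix $x_0\in K$. A superscript $0$ denotes the value at $x_0$, and $P_j=\nabla\bar u_j(x_0)$. The requirements in \eqref{E} are open and $S^{d-1}$ is compact. We can therefore find $r_0>0$ with $\overline B(x_0,r_0)\subset\Omega$, finitely many real functions $\theta_l$ as in Lemma \ref{lem:acoustic} with $\sum_l\theta_l^2=1$ for $|\xi|\ge1$, and indices $j_l,k_l$, with two properties:
\begin{itemize}
\item $\chi_{j_l}$ and $\chi_{k_l}$ see every point of $\overline B(x_0,r_0)\times(\supp\theta_l\cap S^{d-1})$;
\item $\xi\cdot(\bar u_{j_l}^0P_{k_l}-\bar u_{k_l}^0P_{j_l})\ne0$ on $\supp\theta_l\cap S^{d-1}$.
\end{itemize}
For $r\le r_0$, let $\omega(r)$ be the largest of the oscillations of $D$, $\sigma$, $\bar u_j$, $\nabla\bar u_j$ on $B(x_0,r)$, so that $\omega(r)\to0$ as $r\to0$. Take any $\phi\in C_0^\infty(B(x_0,r))$ and set
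\[
 \alpha_n=\phi a_n,\qquad\beta_n=\phi b_n,\qquad W_{j,n}=\phi w_{j,n},\qquad Q_n=\|\alpha_n\|_{L^2}+\|\beta_n\|_{H^1}.
\]
Below, $C$ is independent of $r$, $\phi$ and $n$, and $o(1)$ refers to $n\to\infty$ with $\phi$ fixed.

From \eqref{div},
\[
 \nabla\cdot(D_n\nabla W_{j,n}+\alpha_n\nabla\bar u_{j,n})=\phi h_{j,n}+\nabla\phi\cdot(D_n\nabla w_{j,n}+a_n\nabla\bar u_{j,n})+\nabla\cdot(D_nw_{j,n}\nabla\phi).
\]
The first two terms on the right have a fixed compact support and tend weakly to zero in $L^2$. The third is the divergence of a field that tends to zero in $L^2$. So the right-hand side tends to zero in $H^{-1}(\R^d)$. Testing with $W_{j,n}$ gives $\|W_{j,n}\|_{H^1}\le CQ_n+o(1)$.

Now freeze the coefficients at $x_0$, in this equation and in the identity $\phi h_{j,n}=\sigma_nW_{j,n}+\bar u_{j,n}\beta_n$. We obtain
\begin{align*}
 \|D^0(1-\Delta)W_{j,n}-P_j\cdot\nabla\alpha_n\|_{H^{-1}}&\le C\omega(r)Q_n+o(1),\\
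 \|\phi h_{j,n}-\sigma^0W_{j,n}-\bar u_j^0\beta_n\|_{H^1}&\le C\omega(r)Q_n+o(1).
\end{align*}
In the second line, the terms in which a derivative falls on $\sigma_n$ or $\bar u_{j,n}$ are $o(1)$. This is because those derivatives are uniformly bounded, while $W_{j,n}$ and $\beta_n$ tend to zero in $L^2$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, eliminating $W_{j,n}$ gives
\begin{equation}\label{symbol}
 \Big\|\langle\xi\rangle\widehat{\phi h_{j,n}}-\ii\frac{\sigma^0}{D^0}\frac{P_j\cdot\xi}{\langle\xi\rangle}\,\hat\alpha_n-\bar u_j^0\,\langle\xi\rangle\hat\beta_n\Big\|_{L^2}\le C\omega(r)Q_n+o(1).
\end{equation}

Consider the $2\times2$ matrix with rows $\big(\ii\sigma^0P_j\cdot\xi/(D^0\langle\xi\rangle),\,\bar u_j^0\big)$, $j\in\{j_l,k_l\}$. On $\supp\theta_l\cap\{|\xi|\ge1\}$ it is bounded and its determinant is bounded away from zero. On $\{|\xi|\le1\}$, the functions $\hat\alpha_n$ and $\hat\beta_n$ are uniformly bounded and tend to zero pointwise, so this region contributes $o(1)$ to $Q_n$. Hence \eqref{symbol} yields
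\[
 Q_n\le C\sum_l\sum_{j\in\{j_l,k_l\}}\|\theta_l(-\ii\nabla)(\phi h_{j,n})\|_{H^1}+C\omega(r)Q_n+o(1).
\]
The double sum tends to zero by Lemma \ref{lem:acoustic}. Choose $r=r(x_0)$ so that $C\omega(r)\le1/2$. Then $Q_n\to0$ for every $\phi\in C_0^\infty(B(x_0,r))$. A finite partition of unity near $K$, subordinate to these balls, completes the proof.
\end{proof}

\begin{lemma}\label{lem:fail}
If \eqref{E} fails at $\bar p\in\cP$, there is no constant $C$ such that
\begin{equation}\label{linest}
 \|(a,b)\|_X\le C\sum_j\|\chi_j\Lambda\cH_j^{\bar p,\bar p}(a,b)\|_{H^1(\Sigma)}\qquad\text{for all }a,b\in C_0^\infty(\operatorname{int}K).
\end{equation}
\end{lemma}

\begin{proof}
Let \eqref{E} fail at $(x_0,\xi_0)$. For a unit vector $(s_1,s_2)\in\R^2$, put
\[
 \kappa_j=s_1\,\xi_0\cdot\nabla\bar u_j(x_0)/\bar D(x_0),\qquad\mu_j=\bar\sigma(x_0)\kappa_j+s_2\bar u_j(x_0).
\]
The failure of \eqref{E} lets us choose $(s_1,s_2)$ so that $\mu_j=0$ for all $j\in I(x_0,\xi_0)$. For small $r$, take a real $\phi\in C_0^\infty(B(x_0,r)\cap\operatorname{int}K)$ with $\|\phi\|_{L^2}=1$, and set
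\[
 f_n=n^{-1}\phi\sin(n\xi_0\cdot x),\qquad a_n=-s_1\phi\cos(n\xi_0\cdot x),\qquad b_n=s_2f_n .
\]
Then $\|f_n\|_{H^1}\to1/\sqrt2$ and $\|(a_n,b_n)\|_X\to(|s_1|+|s_2|)/\sqrt2\ge1/\sqrt2$. We use $\omega(r)$, $C$ and $o(1)$ as in the previous proof, with $p=\bar p$.

By \eqref{lin},
\[
 \bar L(w_{j,n}-\kappa_jf_n)=\nabla\cdot(a_n\nabla\bar u_j+\kappa_j\bar D\nabla f_n)-(s_2\bar u_j+\kappa_j\bar\sigma)f_n .
\]
Up to an error $C\omega(r)+o(1)$ in $L^2$, the field under the divergence equals $\phi\cos(n\xi_0\cdot x)Z_j$, where $Z_j=\kappa_j\bar D(x_0)\xi_0-s_1\nabla\bar u_j(x_0)$. Since $Z_j\cdot\xi_0=0$, the divergence of the latter field is $\cos(n\xi_0\cdot x)Z_j\cdot\nabla\phi$, which tends to zero in $H^{-1}$. Therefore $\|w_{j,n}-\kappa_jf_n\|_{H^1}\le C\omega(r)+o(1)$, and
\begin{equation}\label{packet}
 \|h_{j,n}-\mu_jf_n\|_{H^1}\le C\omega(r)+o(1).
\end{equation}

It remains to bound $\chi_j\Lambda f_n$ for $j\notin I(x_0,\xi_0)$. For such $j$, $\chi_j$ vanishes at both points $E_\pm(x_0,\xi_0)$. Take $\zeta\in C_0^\infty(\Sigma)$, $0\le\zeta\le1$, supported within distance $Cr$ of these two points and equal to one near $E_\pm(\overline B(x_0,r)\times\{\xi_0\})$. Then $|\zeta\chi_j|\le Cr$. Since $f_n\to0$ in $L^2$, Proposition \ref{prop:SU}(a) gives $\|\zeta\chi_j\Lambda f_n\|_{H^1}\le Cr+o(1)$.

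Next, let $B$ be a pseudo-differential cutoff that equals the identity microlocally near $\supp\phi\times\{\pm\xi_0\}$, and whose microsupport is mapped by $E_\pm$ into the interior of $\{\zeta=1\}$. By non-stationary phase, $f_n-Bf_n\to0$ in $H^1$. The operator $(1-\zeta)\chi_j\Lambda B$ is smoothing. Hence $(1-\zeta)\chi_j\Lambda f_n\to0$ in $H^1$. With \eqref{packet}, we arrive at
\[
 \limsup_{n\to\infty}\sum_j\|\chi_j\Lambda h_{j,n}\|_{H^1(\Sigma)}\le C(\omega(r)+r).
\]
This contradicts \eqref{linest} when $r$ is small.
\end{proof}

\subsection{Choice of illuminations}

We begin with illuminations for which $d+1$ solutions suffice. The planar case rests on a known extension of the Rad\'o--Kneser--Choquet theorem \cite{BMN,AN}; see also \cite[Chapter 6]{AC18}. It states that if $\Omega\subset\R^2$ is smooth, bounded and convex, and $\gamma$ is positive and H\"older continuous on $\overline\Omega$, then the solutions of $\nabla\cdot\gamma\nabla U_k=0$ with $U_k=x_k$ on $\partial\Omega$ satisfy $\det(\nabla U_1,\nabla U_2)\ne0$ in $\Omega$. In dimension three we pair the real and imaginary parts of CGO solutions, as is done for gradients in \cite{MB}.

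\begin{lemma}\label{lem:basis}
Let $\bar p\in\cP$, and assume that $d=2$, or that $d=3$ and $\bar p$ is smooth. There are solutions $u_0,\dots,u_d\in H^1(\Omega)\cap C(\overline\Omega)$ of $\bar Lu=0$ such that $[u_0],\dots,[u_d]$ is a basis of $\R^{d+1}$ at every point of $\Omega$. If $d=2$ and $\Omega$ is convex, one can take the solutions with boundary values $1,x_1,x_2$.
\end{lemma}

\begin{proof}
Let $d=2$ and let $\Omega$ be convex. Take the boundary values $1,x_1,x_2$. By the strong maximum principle, $u_0>0$ on $\overline\Omega$. The quotients $U_k=u_k/u_0$ solve $\nabla\cdot(\bar Du_0^2\nabla U_k)=0$ and equal $x_k$ on $\partial\Omega$. Hence
\[
 \det([u_0],[u_1],[u_2])=u_0^3\det(\nabla U_1,\nabla U_2)\ne0 .
\]
If $\Omega$ is not convex, extend $\bar D>0$ and $\bar\sigma\ge0$ as Lipschitz functions to a closed disc containing $\overline\Omega$ in its interior. Apply the same argument in the disc and restrict to $\Omega$.

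Let $d=3$. The substitution $v=\sqrt{\bar D}\,u$ changes $[u](x)$ by an invertible matrix, and turns the equation into $\Delta v=qv$ with $q$ smooth. For large $\rho\in\mathbb C^3$ with $\rho\cdot\rho=0$, there are solutions $v_\rho=e^{\rho\cdot x}(1+r_\rho)$ with $\|r_\rho\|_{C^1(\overline\Omega)}\le C/|\rho|$ \cite[Corollary 3.2]{BU10}. Take $\rho=t(e_1+\ii e_2)$ and $\rho=t(-e_1+\ii e_3)$. Uniformly in $\overline\Omega$,
\[
 (v_\rho,t^{-1}\nabla v_\rho)=e^{\rho\cdot x}\big((1,\rho/t)+O(1/t)\big).
\]
Multiplying a complex vector by a nonzero scalar does not change the real span of its real and imaginary parts. So the real and imaginary parts of the two vectors above span the same space as four vectors within $O(1/t)$ of
\[
 (1,e_1),\qquad(0,e_2),\qquad(1,-e_1),\qquad(0,e_3).
\]
For large $t$ this space is $\R^4$. The real and imaginary parts of the two functions $v_\rho/\sqrt{\bar D}$ are the required solutions.
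\end{proof}

We turn to the rotating source, and write $\bar u_R$ for the solution with illumination $g_R$. By \eqref{W2q}, the map $R\mapsto\bar u_R$ is smooth with values in $C^{1,\alpha}(\overline\Omega)$, for every $\alpha<1$. The next lemma says that arbitrarily small movements of the source already excite all of $\R^{d+1}$. Its proof adapts the Runge argument of \cite{Lax,BU13}.

\begin{lemma}\label{lem:runge}
Assume (S1) or (S2). Let $\bar p\in\cP$, $x_0\in\Omega$ and $\eta\in\R^{d+1}\setminus\{0\}$. Then the function $R\mapsto\eta\cdot[\bar u_R](x_0)$ does not vanish to infinite order at any point of $SO(d)$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $\nu\in L^2(\partial\Omega)$ is orthogonal to every $g_R$, then $\nu=0$.} In case (S1) we have $g_R(x)=\Phi(x-Ry_0)$. The single layer potential $S=\Phi*(\nu\,\mathrm{d}S)\in H^1(\R^d)$ thus vanishes on the sphere $|y|=|y_0|$. It solves $(-\Delta+k_0^2)S=0$ away from $\partial\Omega$, so it vanishes outside that sphere. By analyticity it vanishes in the connected set $\R^d\setminus\overline\Omega$. Then $S\in H^1_0(\Omega)$, so $S=0$ in $\Omega$ too, and $\nu\,\mathrm{d}S=(-\Delta+k_0^2)S=0$.

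In case (S2), the closed span of the $g_R$ is invariant under rotations. The spaces of spherical harmonics are irreducible and pairwise inequivalent, so this span is the sum of some of them. By the hypothesis on $G$, it contains them all.

\emph{Step 2: approximation.} Fix $R_0\in SO(d)$. Let $\mathcal S$ be the span of the derivatives of all orders, including zero, of $R\mapsto\bar u_R$ at $R_0$. Its elements solve $\bar Lu=0$. Let $U\Subset\Omega$ be a ball. We claim that every solution $u\in H^1(U)$ of $\bar Lu=0$ in $U$ lies in the closure of $\mathcal S$ in $L^2(U)$.

Let $f\in L^2(U)$ be orthogonal to $\mathcal S$. Extend it by zero and solve $\bar L\phi=f$ with $\phi\in H^2(\Omega)\cap H^1_0(\Omega)$. If $\nu=-\bar D\partial_n\phi$, where $n$ is the outer normal, Green's formula gives
\begin{equation}\label{green}
 \int_Uf\,\bar u_R\dd x=\int_{\partial\Omega}\nu\,g_R\dd S .
\end{equation}
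The right-hand side is real analytic in $R$. In case (S1) this holds because $\Phi$ is analytic away from the origin. In case (S2), $\phi$ solves a homogeneous elliptic equation with analytic coefficients near the analytic boundary $\partial\Omega$, with zero Dirichlet data. So $\nu$ is analytic \cite{MN}, and the integral equals $\int\nu(Rx)G(x)\dd S$.

All derivatives of \eqref{green} vanish at $R_0$, and $SO(d)$ is connected. Hence \eqref{green} vanishes for all $R$, and $\nu=0$ by Step 1. The extension of $\phi$ by zero is then in $H^2(\R^d)$. It satisfies $|\Delta\phi|\le C(|\phi|+|\nabla\phi|)$ in the connected set $\R^d\setminus\overline U$. By unique continuation \cite[Section 17.2]{H}, it vanishes there. Thus $\phi\in H^2_0(U)$ and $\int_Ufu\dd x=\int_U(\bar L\phi)u\dd x=0$. This proves the claim.

\emph{Step 3: conclusion.} Suppose that $\eta\cdot[\bar u_R](x_0)$ vanishes to infinite order at $R_0$. Then $\eta\cdot[u](x_0)=0$ for all $u\in\mathcal S$. By Step 2 and the interior estimate, the same is true of every $H^1$ solution in a small ball $B(x_0,r)$.

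In the variable $y=(x-x_0)/r$, let $u^\ell$ be the solution in the unit ball whose boundary values are those of an affine function $\ell$. The difference $u^\ell-\ell$ vanishes on the boundary and solves the rescaled equation with a right-hand side that is $O(r)$ in $L^\infty$. So $u^\ell\to\ell$ in $C^1$ as $r\to0$. Taking $\ell=1,y_1,\dots,y_d$ and $r$ small, we see that the vectors $[u](x_0)$ of local solutions span $\R^{d+1}$. Hence $\eta=0$, a contradiction.
\end{proof}

Alberti and Capdeboscq \cite{AC22} showed by a Whitney projection argument that $2d+1$ generic boundary values, chosen freely in $H^{1/2}(\partial\Omega)$, give vectors $[u]$ of full rank. Our illuminations are confined to the finite-dimensional orbit of $G$, so linear combinations of them are not available. A covering argument gives the same count.

\begin{lemma}\label{lem:generic}
Assume (S1) or (S2), and let $\bar p\in\cP$. For almost every $(R_1,\dots,R_{2d+1})\in SO(d)^{2d+1}$, the vectors $[\bar u_{R_l}](x)$ span $\R^{d+1}$ at every $x\in K$.
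\end{lemma}

\begin{proof}
Let $Y=K\times S^d$. For $y=(x,\eta)\in Y$, put $F(y,R)=\eta\cdot[\bar u_R](x)$. A tuple is bad exactly when there is $y\in Y$ with $F(y,R_l)=0$ for all $l$. Fix $\alpha$ with $2d/(2d+1)<\alpha<1$. In local coordinates on $SO(d)$, each derivative of $F$ in $R$ is continuous, and is $\alpha$-H\"older in $y$, locally uniformly in $R$.

By Lemma \ref{lem:runge}, at each zero of $F$ there is a derivative $F'=\partial_R^\beta F$, possibly $F$ itself, that vanishes while some $\partial_{R^k}F'$ does not. The zero set of $F$ is therefore covered by countably many sets
\[
 Z=\{(y,R)\in Y'\times Q:\ F'(y,R)=0\},
\]
where $Y'$ is open in $Y$, $Q$ is a cube that is relatively compact in a coordinate chart, and $|\partial_{R^k}F'|$ is bounded below by a positive constant on $Y'\times Q$. Since $F'$ is then monotone in the $k$-th coordinate,
\begin{equation}\label{sublevel}
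 \big|\{R\in Q:\ |F'(y,R)|\le s\}\big|\le Cs\qquad\text{for all }y\in Y',\ s>0 .
\end{equation}

Fix $2d+1$ such sets $Z_l$, with data $Y'_l,Q_l,F'_l$. It suffices to show that the tuples for which some $y$ satisfies $(y,R_l)\in Z_l$ for all $l$ form a null set. Cover $\bigcap_lY_l'$ by $O(r^{-2d})$ balls of radius $r$ with centers $y_i\in\bigcap_lY'_l$. For each such tuple there is $i$ with $|F'_l(y_i,R_l)|\le Cr^\alpha$ for all $l$. By \eqref{sublevel}, these tuples have outer measure at most $Cr^{-2d+(2d+1)\alpha}$, which tends to zero with $r$.
\end{proof}

\subsection{Stability and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove the uniform statement. It contains (i)$\Rightarrow$(ii), on taking $\mathcal C=\{\bar p\}$ and $\lambda$ large. By \eqref{secant}, it is enough to show that
\[
 \|(a,b)\|_X\le C\sum_j\|\chi_j\Lambda\cH_j^{p,\bar p}(a,b)\|_{H^1(\Sigma)}\qquad\text{for all }p\in\cP_\lambda,\ \bar p\in\mathcal C,\ (a,b)\in X.
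\]
If this were false, there would be $p_n\in\cP_\lambda$, $\bar p_n\in\mathcal C$ and unit vectors $(a_n,b_n)\in X$ for which the sum tends to zero. Along a subsequence, $p_n\to p\in\cP_\lambda$, $\bar p_n\to\bar p\in\mathcal C$ and $(a_n,b_n)\wto(a,b)$. By \eqref{weak} and Proposition \ref{prop:SU}(a), $\chi_j\Lambda\cH_j^{p,\bar p}(a,b)=0$ for all $j$. Lemma \ref{lem:inj} gives $(a,b)=0$. Lemma \ref{lem:compact} then gives $(a_n,b_n)\to0$ in $X$, a contradiction.

Conversely, assume (ii), and choose $\lambda$ with $\bar p\in\cP_\lambda$. For real $a,b\in C_0^\infty(\operatorname{int}K)$, the pair $p_t=\bar p+t(a,b)$ lies in $\cP_{2\lambda}$ when $t>0$ is small. Apply \eqref{stab} to $p_t$, use \eqref{secant}, and divide by $t$. Since $p_t\to\bar p$ in $W^{1,\infty}$, the energy estimate shows that $\cH_j^{p_t,\bar p}(a,b)\to\cH_j^{\bar p,\bar p}(a,b)$ in $H^1_0(\Omega)$. In the limit we obtain \eqref{linest}, so \eqref{E} holds by Lemma \ref{lem:fail}.
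\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $u_0,\dots,u_d$ be given by Lemma \ref{lem:basis}. Let $\mathcal U$ consist of the smooth $(d+1)$-tuples within a small uniform distance of their boundary values. By the maximum principle and the interior estimate, the corresponding solutions are close to $u_0,\dots,u_d$ in $C^1(K)$. Their vectors $[u]$ therefore still form a basis at every point of $K$. Each $(x,\xi)$ is seen by a detector that is used with such a tuple. So \eqref{E} holds, and Theorem \ref{thm:main} applies.

Conversely, (ii) implies \eqref{E} and hence \eqref{span}, which requires at least $d+1$ illuminations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
In each case we verify \eqref{E} and apply Theorem \ref{thm:main}.

(a) Fix $(\bar p,x,\xi)\in\cP_\lambda\times K\times S^{d-1}$. The set $O$ of $R$ such that $\chi_R$ sees $(x,\xi)$ is open. It is nonempty by \eqref{time}, because $SO(d)$ acts transitively on $\partial\Omega_M$. By Lemma \ref{lem:runge}, the vectors $[\bar u_R](x)$, $R\in O$, span $\R^{d+1}$. Hence there are $R,R'$ with
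\[
 \tilde\chi_R(x,\xi)>0,\qquad\tilde\chi_{R'}(x,\xi)>0,\qquad\xi\cdot(\bar u_R\nabla\bar u_{R'}-\bar u_{R'}\nabla\bar u_R)(x)\ne0 .
\]
These three quantities are continuous in $(\bar p,x,\xi,R,R')$. So the three conditions persist when $(\bar p,x,\xi)$ varies in a neighborhood and $R,R'$ move by at most some $\varepsilon'>0$. Finitely many such neighborhoods cover the compact set $\cP_\lambda\times K\times S^{d-1}$. Let $\varepsilon$ be the least of the corresponding $\varepsilon'$. Every $\varepsilon$-dense set of positions is then elliptic at every $\bar p\in\cP_\lambda$, and we take $\mathcal C=\cP_\lambda$.

(b) For almost every $M$-tuple, all of its subtuples of length $2d+1$ satisfy the conclusion of Lemma \ref{lem:generic}. If $I(x,\xi)$ has at least $2d+1$ elements, the vectors $[\bar u_{R_j}](x)$, $j\in I(x,\xi)$, then span $\R^{d+1}$.

(c) Here $g_R(x)=r_M+x\cdot Re_1$. Three distinct points of a circle are not collinear, so any three of the $g_{R_i}$ span the affine functions. By Lemma \ref{lem:basis}, the corresponding vectors $[\bar u_{R_i}]$ form a basis everywhere in $\Omega$. This holds for every $\bar p\in\cP$, and we again take $\mathcal C=\cP_\lambda$.
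\end{proof}

\section{Remarks and Conclusions}\label{sec:conclusion}

Rotating PAT is Lipschitz stable exactly when every covector is seen in two experiments that respond differently to it, in the sense of \eqref{E}. The size of the unknown region plays no role, and one bounded derivative of the optical coefficients is enough. A single rotating source meets the condition, because a detector with an open aperture keeps seeing a covector while the source moves.

For $d\ge3$, prescribed boundary values cannot prevent critical points for all coefficients \cite{ABD}. Theorem \ref{thm:single} is consistent with this. In part (a) the spacing $\varepsilon$ depends on the a priori bound $\lambda$, and in part (b) the exceptional null set depends on $\bar p$. Part (c) gives one finite design for all coefficients in the plane. We have not decided whether such a design exists for $d\ge3$. By Theorem \ref{thm:main}, this is now a question about condition \eqref{E} alone.

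Some limitations remain. The constants $C$ and $\varepsilon$ come from compactness and are not explicit. The sound speed is smooth and known, and the optical coefficients are known near $\partial\Omega$, as in \cite{BK}. Finally, in dimension three Theorem \ref{thm:single} uses the full rotation group. A frame that turns about a single axis is covered by Theorems \ref{thm:main} and \ref{thm:fixed} only.

\end{document}
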